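\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rG}{G}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fy}{\mathfrak{y}}
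\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\La}{\Lambda}
\newcommand{\Fi}{F_\infty}

\begin{document}

\title{Drinfeld-Stuhler modules and finite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local-global principle for the Tate modules of Drinfeld-Stuhler modules. We deduce that descent along congruence coverings is the only obstruction to the Hasse principle for Drinfeld-Stuhler varieties of any nontrivial principal level, and also of level one when there are no elliptic points. This holds unconditionally, in every dimension, over every finite extension of $\F_q(T)$.
\end{abstract}

\maketitle

\section{Introduction}

The modular varieties of $\sD$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS} play the role of compact Shimura varieties over function fields. Like Shimura curves, they can have points over every completion of a global field and no point over the field itself. The purpose of this paper is to show that such failures of the Hasse principle are always visible in the Galois representations carried by these varieties.

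Put $A=\F_q[T]$ and $F=\F_q(T)$. Let $D$ be a central division $F$-algebra of degree $d\geq 2$, split at the place $\infty=1/T$, and let $O_D\subset D$ be a maximal $A$-order. For a nonzero ideal $\fn\lhd A$, write $X^D(\fn)$ for the moduli scheme over $F$ of Drinfeld-Stuhler $O_D$-modules (equivalently, $\sD$-elliptic sheaves) with level-$\fn$ structure. It is projective of dimension $d-1$. It is a fine moduli scheme if $\fn\neq A$, while $X^D:=X^D(A)$ is a coarse one.

Arai, Kondo and Papikian \cite{AKP}, and then Arai, Hattori, Kondo and Papikian \cite{AHKP}, found sufficient conditions for $X^D(K)=\emptyset$ when $[K:F]=d$. For $d=2$ they obtained counterexamples to the Hasse principle. Their method, which goes back to Jordan \cite{Jordan}, attaches to a rational point a character of the absolute Galois group $\rG_K$, and shows that no global character has the required local behavior. As Skorobogatov \cite{Skorobogatov} explained for Shimura curves, this is a descent along one particular congruence covering. We prove that the method becomes complete once all congruence coverings are allowed.

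We say that $X^D$ \emph{has no elliptic points} if no field $\F_{q^s}F$ with $s>1$ embeds into $D$. This is the case, for instance, if $D$ remains a division algebra at a prime of degree divisible by $d$. If $\fn\neq A$, or if $X^D$ has no elliptic points, then $X^D(\fm)\to X^D(\fn)$ is a torsor under a finite group for every nonzero multiple $\fm$ of $\fn$.

\begin{thm}\label{thmA}
Let $K$ be any finite extension of $F$. Assume that $\fn\neq A$, or that $X^D$ has no elliptic points. The following are equivalent:
\begin{enumerate}
\item $X^D(\fn)$ has a $K$-rational point.
\item For every nonzero multiple $\fm$ of $\fn$, some twist over $K$ of the torsor $X^D(\fm)\to X^D(\fn)$ has a point over every completion of $K$.
\end{enumerate}
In particular, the finite \'etale descent obstruction is the only obstruction to the Hasse principle for $X^D(\fn)$ over $K$.
\end{thm}

To prove this, one has to construct a global Drinfeld-Stuhler module out of a Galois representation. Put $\widehat{O}_D=\prod_\fp O_D\otimes_A A_\fp$, and let $\widehat{T}(\phi)=\prod_\fp T_\fp(\phi)$ be the product of the Tate modules of a Drinfeld-Stuhler module $\phi$ over all primes $\fp$ of $A$.

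\begin{defn}
Let $\T=\prod_\fp \T_\fp$ be a free left $\widehat{O}_D$-module of rank one with a continuous $\widehat{O}_D$-linear action of $\rG_K$. We call $\T$ \emph{locally Drinfeld-Stuhler} if for every place $v$ of $K$ there is a Drinfeld-Stuhler $O_D$-module $\phi_v$ over $K_v$ such that $\T\cong \widehat{T}(\phi_v)$ as $\widehat{O}_D[\rG_{K_v}]$-modules. We denote by $\V_\fp^\sss$ the semisimplification of $\T_\fp\otimes_{A_\fp} F_\fp$ as a module over $(D\otimes_F F_\fp)[\rG_K]$.
\end{defn}

\begin{thm}\label{thmB}
Let $K$ be any finite extension of $F$ and let $\T$ be locally Drinfeld-Stuhler. There is a Drinfeld-Stuhler $O_D$-module $\phi$ over $K$ such that
$$
T_\fp(\phi)\otimes_{A_\fp}F_\fp\cong \V_\fp^\sss\qquad\text{for every prime }\fp,
$$
compatibly with the actions of $D$ and $\rG_K$. If $\rG_K$ acts trivially on $\T/\fn\T$ for a given $\fn$, then $\phi$ can be chosen so that $\rG_K$ acts trivially on $\phi[\fn]$.
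\end{thm}

This gives a necessary and sufficient criterion even in the presence of elliptic points.

\begin{cor}\label{corC}
For every $D$ and every finite extension $K/F$, the set $X^D(K)$ is nonempty if and only if $\rG_K$ has a locally Drinfeld-Stuhler representation.
\end{cor}

The argument has three parts:
\begin{enumerate}
\item In Section \ref{sMotive} we use the $T$-adic component of $\T$ to glue the motives of the $\phi_v$ into a formal vector bundle over the curve of $K$. Since the local motives are polynomial in $T$, the Frobenius structure has bounded poles, and Grothendieck's existence theorem applies. Specializing the coefficients gives an Anderson motive $Q$ over $K$ with the expected Frobenius eigenvalues, but of unknown rank.
\item In Section \ref{sLG} we use all the components of $\T$, and the reciprocity law for the Brauer group, to compute the endomorphism algebra of $Q$. This shows that a power of $Q$ is isogenous to the motive of a Drinfeld-Stuhler $O_D$-module.
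\item In Section \ref{sPoints} we pass from twisted coverings to Galois representations.
\end{enumerate}

\begin{rem}
Stoll \cite{Stoll} conjectured that finite descent accounts for all failures of the Hasse principle for curves over number fields. For arbitrary varieties this is false \cite{Poonen}. The idea of proving it for a moduli space by showing that a Galois representation is motivic is due to Helm and Voloch \cite{HelmVoloch}, who treated modular curves by means of modularity theorems. Patrikis, Voloch and Zarhin \cite{PVZ} obtained an analogue of Theorem \ref{thmB} for abelian varieties, assuming the Fontaine-Mazur, Hodge, Tate and semisimplicity conjectures; see also \cite{BG}. Our use of all primes to control an endomorphism algebra follows the same pattern. In equal characteristic, one-dimensional compatible systems were classified by B\"ockle \cite{Bockle}, following Khare.
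\end{rem}

\begin{rem}
Over global function fields, Poonen and Voloch \cite{PV} proved that the Brauer-Manin obstruction is the only one for a large class of subvarieties of abelian varieties, and Creutz and Voloch \cite{CV} proved it for all nonisotrivial curves of genus at least two. These results use torsors under non-\'etale group schemes. Harari and Voloch \cite{HV} showed that Artin-Schreier torsors suffice for integral points on affine varieties. None of this applies to $X^D(\fn)$ for $d\geq 3$, since its geometric components are projective and have trivial Albanese variety; cf.\ \cite{BS}, \cite{SS}.
\end{rem}

\begin{rem}
Theorem \ref{thmA} concerns the existence of rational points. We do not assert that an adelic point surviving all congruence descents is itself rational, and we give no bound for the level $\fm$ that detects an empty $X^D(\fn)(K)$.
\end{rem}

\section{Preliminaries}\label{sPrelim}

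Unadorned tensor products are over $\F_q$, and $p$ is the characteristic. Throughout, $K$ is a finite extension of $F$, possibly inseparable. For a place $v$ of $K$ we write $K_v$, $O_v$, $\F_v$ for the completion, its ring of integers and its residue field, and $\deg v=[\F_v:\F_q]$. ``Almost all'' means all but finitely many. We recall that the completions of $F$ are separable over $F$, so that $E\otimes_F F_x=\prod_{w\mid x}E_w$ for every finite extension $E/F$ and every place $x$.

\subsection{Motives}
Let $R$ and $\La$ be commutative $A$-algebras. In $R\otimes\La$ we write $\theta$ for $T\otimes 1$ and $T$ for $1\otimes T$. Let $\sigma$ be the endomorphism $a\otimes\lambda\mapsto a^q\otimes\lambda$. A \emph{$\tau$-module} over $R\otimes\La$ is a finitely generated projective module $N$ with a $\sigma$-semilinear map $\tau:N\to N$. We denote by $\Phi:\sigma^*N\to N$ the linearization of $\tau$, and also its matrix in a basis. We call $N$ \emph{\'etale} if $\Phi$ is bijective, and \emph{minuscule} if there is a linear map $\Psi:N\to\sigma^*N$ with
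$$
\Phi\Psi=T-\theta,\qquad \Psi\Phi=T-\theta.
$$
The same terms will be used over $\sigma$-stable localizations of $R\otimes \La$, such as $K(T)$.

Let $L$ be a field with an $A$-algebra structure. By a \emph{motive} over $L$ we mean a minuscule $\tau$-module over $L\otimes A=L[T]$. These are particular effective Anderson motives \cite{Anderson}, \cite{Stalder}. A motive $M\neq 0$ is \emph{simple} if $M\otimes_{L[T]}L(T)$ has no $\tau$-stable subspace other than $0$ and itself.

If $\La$ is finite, then by Lang's theorem (cf.\ \cite[Prop.~2.1]{Drinfeld}) the functor
\begin{equation}\label{eqLang}
N\longmapsto (L^\sep\otimes_L N)^{\tau=1}
\end{equation}
is an exact equivalence from finitely generated $L\otimes\La$-modules with bijective $\Phi$ to finite $\La$-modules with a continuous action of $\rG_L$. It commutes with extension of $L$, and its inverse is $H\mapsto (L^\sep\otimes H)^{\rG_L}$. For a motive $M$ and a prime $\fp\neq\ker(A\to L)$, put
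$$
T_\fp(M)=\Hom_{A_\fp}\Big(\varprojlim_n\,(L^\sep\otimes_L M/\fp^nM)^{\tau=1},\,A_\fp\Big),
$$
and $V_\fp(M)=T_\fp(M)\otimes_{A_\fp}F_\fp$. These functors are contravariant, so the algebra $\End^0(M):=(\End(M)\otimes_AF)^\opp$ acts on $V_\fp(M)$ on the left. We use three standard consequences of Lang's theorem.

\begin{itemize}
\item[(a)] If $L$ has $q^n$ elements, then $\pi=\tau^n$ is a central endomorphism of $M$. The arithmetic Frobenius acts on $V_\fp(M)$ through $\pi$, and its characteristic polynomial is that of $\pi$ on the $L[T]$-module $M$.
\item[(b)] Suppose $v\nmid\fp\infty$ and a motive $M$ over $K_v$ extends to a minuscule $\tau$-module $\cM$ over $O_v[T]$, with reduction $\overline{M}$ over $\F_v$. Then $V_\fp(M)$ is unramified and isomorphic to $V_\fp(\overline{M})$, compatibly with Frobenius and with the endomorphisms of $\cM$.
\item[(c)] Let $M$ be a motive over $K$, and let $T'_\fp\subset V_\fp(M)$ be $\rG_K$-stable lattices, almost all equal to $T_\fp(M)$. Then there is a motive $M'\subset M\otimes_AF$ with $T_\fp(M')=T'_\fp$ for all $\fp$. An element of $\End^0(M)$ which preserves every $T'_\fp$ preserves $M'$. (Apply \eqref{eqLang} to $a^{-1}M/aM$ for suitable $0\neq a\in A$, noting that $T-\theta$ is prime to $a$.)
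\end{itemize}

We also need the Tate conjecture, proved by Taguchi \cite{Taguchi} and Tamagawa \cite{Tamagawa}, and the semisimplicity theorem of Tamagawa and Stalder. Proofs of both are in \cite{Stalder}.

\begin{thm}\label{thmTate}
Let $L$ be finitely generated over $\F_q$, let $M$ be a motive over $L$, and let $\fp\neq\ker(A\to L)$. Then
$\End^0(M)\otimes_FF_\fp\cong\End_{F_\fp[\rG_L]}(V_\fp(M))$.
If $M$ is simple, then $V_\fp(M)$ is a semisimple $F_\fp[\rG_L]$-module.
\end{thm}

\subsection{Drinfeld-Stuhler modules and their moduli}
Extend $O_D$ to a sheaf $\sD$ of maximal orders on $\p^1_{\F_q}$. Its completion at $\infty$ is isomorphic to $M_d(\F_q[\![1/T]\!])$; fix a primitive idempotent $e$ of this ring. A \emph{$\sD$-elliptic sheaf} over an $A$-algebra $R$ is a chain $\cdots\subset\cE_i\subset\cE_{i+1}\subset\cdots$ of vector bundles of rank $d^2$ on $\p^1_R$ with right $\sD$-action, together with compatible $\sD$-linear injections $\Phi:\sigma^*\cE_i\to\cE_{i+1}$, such that:
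\begin{itemize}
\item[(i)] $\cE_{i+d}=\cE_i(\infty)$, and $\cE_{i+1}/\cE_i$ is locally free of rank $d$ over $R$;
\item[(ii)] the cokernel of $\Phi$ is a locally free module of rank $d$ on the section $T=\theta$;
\item[(iii)] $0\leq\chi(\cE_0)<d$ on every fibre.
\end{itemize}
Condition (iii) only normalizes the indexing.

Over a field these objects are equivalent to Drinfeld-Stuhler $O_D$-modules \cite[\S3]{Pap}. We denote them by $\phi$ and use the two names interchangeably; only the description by sheaves enters the proofs. The module $M(\phi)=H^0(\mathbb{A}^1_R,\cE_0)$ is a minuscule $\tau$-module over $R[T]$ with a right action of $O_D$. Over a field containing $F$, the Tate module $T_\fp(\phi)=T_\fp(M(\phi))$ is free of rank one over $O_D\otimes_AA_\fp$, and $\phi[\fn]=\widehat{T}(\phi)/\fn\widehat{T}(\phi)$; see \cite[Lem.~2.10]{Pap}. For $v\nmid\infty$, a module over $K_v$ has \emph{good reduction} if it extends to a $\sD$-elliptic sheaf over $O_v$.

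A level-$\fn$ structure is an isomorphism $O_D/\fn\cong\phi[\fn]$. For $\fn\neq A$, the corresponding moduli problem is represented by a smooth projective scheme over the open subset of $\Spec A$ where $\fn$ is invertible and $D$ is unramified \cite[Thm.~4.1, Cor.~6.2]{LRS}. Its generic fibre is $X^D(\fn)$. The group $G_\fn=\Aut_{O_D}(O_D/\fn)$ acts on $X^D(\fn)$ with quotient $X^D$.

Finally, over a field containing $F$, the ring $\End(\phi)$ is an order in a subfield of $D$ having a single place over $\infty$ \cite[Thm.~4.1]{Pap}. Hence
\begin{equation}\label{eqAut}
\Aut(\phi)=\F_{q^s}^\times\quad\text{for a subfield }\F_{q^s}\subset\End(\phi)\text{ with }\F_{q^s}F\hookrightarrow D.
\end{equation}
In particular, if $X^D$ has no elliptic points and $\fm\neq A$, then $X^D(\fm)\to X^D$ is a torsor under $G_\fm/\F_q^\times$.

\section{Frobenius polynomials}\label{sFrob}

The next proposition is essentially contained in \cite[\S9]{LRS} and \cite[\S5]{AKP}. We give a short proof of the form we need.

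\begin{prop}\label{propFrob}
Let $\fy$ be a prime of $A$, let $k$ be an extension of $\F_\fy=A/\fy$ with $q^n$ elements, and let $\phi$ be a $\sD$-elliptic sheaf over $k$. The characteristic polynomial of $\pi=\tau^n$ on $M(\phi)$ is $P^d$, where $P\in A[X]$ is monic of degree $d$ and has the following properties:
\begin{enumerate}
\item $P$ is a power of a polynomial in $A[X]$ which is irreducible over $\Fi$.
\item Every root $\alpha$ of $P$ is a unit at the places not over $\fy$ or $\infty$, and $T^{-n}\alpha^d$ is a unit at the places over $\infty$.
\item If $k=\F_\fy$, then $P$ is irreducible over $\Fi$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\tau$-module $M(\phi)\otimes_{k[T]}k(\!(1/T)\!)$ is a sum of $d$ copies of its image $W$ under $e$, and $\dim W=d$. Let $P$ be the characteristic polynomial of $\pi$ on $W$. Since $\pi$ commutes with $\tau$, the coefficients of $P$ are fixed by $\sigma$. Thus $P\in\Fi[X]$ and $P^d\in A[X]$.

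The bundle $\cE_0$ gives a lattice $\La\subset W$ with $\tau^d\La=T\La$. If $W'\subset W$ is $\tau$-stable, then $\tau^d(\La\cap W')=T(\La\cap W')$. Taking determinants, we find that $d$ divides $\dim W'$. So $W$ is a simple $\tau$-module, $\Fi[\pi]$ is a field, and $P=f^m$ with $f$ monic and irreducible over $\Fi$. A monic irreducible factor of $P^d$ in $A[X]$ remains square-free over $\Fi$, so it equals $f$. This proves (1).

The determinant of $\Phi$ on $M(\phi)$ is $(T-\theta)^d$ up to a constant. Hence $P(0)$ generates $\fy^{[k:\F_\fy]}$. Together with $T^{-n}\pi^d\La=\La$, this gives (2). If $k=\F_\fy$, then $f(0)^m$ generates $\fy$, so $m=1$.
\end{proof}

\section{The motive of a locally Drinfeld-Stuhler representation}\label{sMotive}

In this section and the next we fix a locally Drinfeld-Stuhler representation $\T$ of $\rG_K$, together with the modules $\phi_v$ and the isomorphisms $\T\cong\widehat{T}(\phi_v)$.

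\begin{lem}\label{lemGood}
The module $\phi_v$ has good reduction for almost all $v$.
\end{lem}

\begin{proof}
The Galois module $\T/T\T$ extends to a finite \'etale group scheme over $O_v$ for almost all $v$. Twisting the moduli scheme of level $T$ by it gives, for almost all $v$, a projective $O_v$-scheme. By \'etale descent, this scheme represents $\sD$-elliptic sheaves $\phi$ with an isomorphism $\T/T\T\cong\phi[T]$. The module $\phi_v$ defines a $K_v$-point, which extends to an $O_v$-point.
\end{proof}

Let $B$ be the smooth projective curve over $\F_q$ with function field $K$. Let $S$ be a finite set of places containing the zeros and poles of $\theta$ and the places where $\phi_v$ does not have good reduction. Put $M_v=M(\phi_v)$. For $v\notin S$, let $\cM_v\subset M_v$ be the minuscule $\tau$-module over $O_v[T]$ given by a good model, and let $P_v$ be the polynomial attached to its reduction by Proposition \ref{propFrob}. For $v\in S$, let $\cM_v$ be the $O_v[T]$-span of an arbitrary basis of $M_v$.

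Let $W$ be an \'etale $\tau$-module of dimension $r$ over $K(T)$, with matrix $\Phi\in\GL_r(K(T))$. For almost all $v$, reducing the coefficients of the entries gives a matrix $\overline{\Phi}\in\GL_r(\F_v(T))$, and hence a $\tau$-module $\overline{W}_v$ over $\F_v(T)$. Let $\chi_v(W)\in F[X]$ be the characteristic polynomial of $\tau^{\deg v}$ on $\overline{W}_v$. A change of basis affects $\chi_v(W)$ for only finitely many $v$.

\begin{defn}
We say that $W$ is \emph{of type $\T$} if $\chi_v(W)^d=P_v^{\,r}$ for almost all $v$. A minuscule $\tau$-module over $K[T]$ or $K\otimes F$ is of type $\T$ if its extension to $K(T)$ is.
\end{defn}

Each $P_v$ is a power of an irreducible polynomial over $F$, and $\chi_v$ is multiplicative in exact sequences. Therefore a $\tau$-stable subspace of a module of type $\T$ is again of type $\T$.

\subsection{Algebraization}

\begin{prop}\label{propAlg}
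There is a nonzero minuscule $\tau$-module of type $\T$ over $K\otimes F$.
\end{prop}

\begin{proof}
\emph{Step 1: vector bundles modulo $T^n$.} Let $H$ be the $\F_q[\![T]\!]$-dual of the component of $\T$ at the prime $T$. By \eqref{eqLang}, $H/T^nH$ corresponds to an \'etale $\tau$-module $N_n$, free of rank $d^2$ over $K[T]/(T^n)$. We have $N_{n+1}/T^n=N_n$. The hypothesis on $\T$ provides isomorphisms of $\tau$-modules
$$
K_v\otimes_KN_n\cong M_v/T^nM_v
$$
for all $v$, compatible as $n$ varies. Define a sheaf on $B$ by
$$
\cN_n(U)=\{x\in N_n\mid x\in\cM_v/T^n\cM_v\text{ for all }v\in U\}.
$$

Choose a basis of $N_n$. For almost all $v$ its $O_v[T]$-span is a lattice on which $\Phi$ is bijective. For $v\notin S$ the lattice $\cM_v/T^n\cM_v$ has the same property, because $T-\theta$ is a unit in $O_v[T]/(T^n)$. There is at most one such lattice: the associated norm satisfies $\|\tau x\|=\|x\|^q$, so the lattice consists of those $x$ whose $\tau$-orbit is bounded. Thus any basis of $N_n$ is a basis of $\cM_v/T^n\cM_v$ for almost all $v$. Since $K$ is dense in $K_v$, the basis can be chosen to have this property at any one prescribed place. It follows that $\cN_n$ is a vector bundle on $B\otimes\F_q[T]/(T^n)$ with completed stalks $\cM_v/T^n\cM_v$, and that $\cN_{n+1}/T^n=\cN_n$.

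\emph{Step 2: passage to the limit.} For $v\notin S$, both $\Phi$ and $\Psi=(T-\theta)\Phi^{-1}$ are integral on $\cM_v$. For $v\in S$, their matrices have entries in $K_v[T]$, and so involve only finitely many elements of $K_v$. Hence there is an effective divisor $Z$ supported on $S$, \emph{independent of $n$}, such that $\Phi$ and $\Psi$ define compatible morphisms
$$
\sigma^*\cN_n\longrightarrow\cN_n(Z),\qquad \cN_n\longrightarrow(\sigma^*\cN_n)(Z).
$$
By Grothendieck's existence theorem \cite[5.1.4]{EGA}, $T$-adic completion is an equivalence on coherent sheaves over the projective $\F_q[\![T]\!]$-scheme $B\otimes\F_q[\![T]\!]$. So the $\cN_n$ come from a vector bundle $\cN$ on this scheme. The two morphisms come from morphisms $\Phi$ and $\Psi$ whose composites are $T-\theta$.

Write $B-S=\Spec R$. Restricting $\cN$, we obtain a minuscule $\tau$-module over the \emph{uncompleted} tensor product $R\otimes\F_q[\![T]\!]$. Its fibre at $v\notin S$ is the $T$-adic completion of $\F_v\otimes_{O_v}\cM_v$. Therefore
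\begin{equation}\label{eqFibre}
\det\big(X-\tau^{\deg v}\mid\text{fibre at }v\big)=P_v^d\qquad\text{for all }v\notin S.
\end{equation}

\emph{Step 3: specialization.} Extend the coefficients to $\F_q(\!(T)\!)$. The module and the maps $\Phi,\Psi$ are finitely presented. They therefore descend to a minuscule $\tau$-module over $R\otimes\La$, for some finitely generated $F$-subalgebra $\La\subset\F_q(\!(T)\!)$. Since $\F_v\otimes\La$ injects into $\F_v(\!(T)\!)$, all the identities \eqref{eqFibre} hold over $\La$.

Let $F'$ be the quotient of $\La$ by a maximal ideal. It is a finite extension of $F$. We get a minuscule $\tau$-module $N'$ of rank $d^2$ over $R\otimes F'$, and it still satisfies \eqref{eqFibre} because $P_v\in F[X]$. Now regard $N'$ as a module over $R\otimes F$. It is minuscule of rank $d^2[F':F]$, and its characteristic polynomial at $v\notin S$ is $P_v^{d[F':F]}$. The module $K\otimes_RN'$ has the required properties.
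\end{proof}

\subsection{Lattices}
Let $x$ be a place of $F$. Denote by $\cO_x\subset K(T)$ the ring of functions which are regular at all points of $\p^1_K$ over $x$. It is a $\sigma$-stable semilocal principal ideal domain. Put
$$
\tau_x=\tau\quad\text{if }x\neq\infty,\qquad \tau_\infty=T^{-1}\tau^d.
$$
The following lemma is a variant of Katz's slope estimates \cite{Katz}.

\begin{lem}\label{lemLattice}
Let $W$ be an \'etale $\tau$-module over $K(T)$ of type $\T$. For every place $x$ of $F$ there is an $\cO_x$-lattice $\La\subset W$ with $\cO_x\cdot\tau_x\La=\La$.
\end{lem}

\begin{proof}
Let $r=\dim W$, let $\varpi\in F$ be a uniformizer at $x$, and put $c=r\deg x$. Define $\overline{\cO}_x\subset\F_v(T)$ in the same way as $\cO_x$. A function in $K(T)$ lies in $\cO_x$ if and only if its reduction lies in $\overline{\cO}_x$ for almost all $v$. Indeed, degrees and coprimality of polynomials, and common monic factors, are preserved by almost all reductions.

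Fix a basis of $W$. Choose $b$ so that the matrices of $\varpi^b\tau_x^i$ have entries in $\cO_x$ for $0\leq i<c$. We claim that this then holds for every $i\geq0$.

For almost all $v$, the reductions of these $c$ matrices have entries in $\overline{\cO}_x$. Also, by Proposition \ref{propFrob}(2), for almost all $v$ the eigenvalues of the linear operator $\tau_x^{\deg v}$ on $\overline{W}_v$ are units over $x$. Fix such a $v$ and a basis vector $m\in\overline{W}_v$. The module $Y=\sum_{i\geq0}\overline{\cO}_x\,\tau_x^im$ is finitely generated, hence free of rank at most $r$. So $\dim_{\F_v}Y/\varpi Y\leq c$. Let $Y_j\subset Y/\varpi Y$ be the submodule generated by the $\tau_x^im$ with $i<j$. If $Y_j=Y_{j+1}$, then $Y_j$ is $\tau_x$-stable and contains $m$, so it is everything. Hence $Y_c=Y/\varpi Y$, and by Nakayama's lemma the $\tau_x^im$ with $i<c$ generate $Y$. Consequently the matrix of $\varpi^b\tau_x^i$ on $\overline{W}_v$ is integral for every $i$. As this holds for almost all $v$, the claim follows.

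Let $\La$ be the $\cO_x$-module generated by the images of the basis under all $\tau_x^i$, $i\geq0$. By the claim, $\La$ is a lattice, and it is $\tau_x$-stable. Let $u\in\cO_x$ be the determinant of $\tau_x$ in a basis of $\La$. For almost all $v$, the unit $\det(\tau_x^{\deg v}\mid\overline{W}_v)$ is a product of $\sigma$-conjugates of $\bar u\in\overline{\cO}_x$, so $\bar u$ is a unit. Hence $u\in\cO_x^\times$.
\end{proof}

\begin{thm}\label{thmMotive}
There is a simple motive $Q$ of type $\T$ over $K$. If $r$ is its rank, then for every prime $\fp$ there is an isomorphism of $F_\fp[\rG_K]$-modules
\begin{equation}\label{eqBN}
V_\fp(Q)^{\oplus d^2}\cong(\V_\fp^\sss)^{\oplus r}.
\end{equation}
\end{thm}

\begin{proof}
Let $N$ be given by Proposition \ref{propAlg}, and let $W$ be a minimal nonzero $\tau$-stable subspace of $N\otimes_{K\otimes F}K(T)$. The ring $K\otimes F$ is a localization of $K[T]$, so $N\cap W$ is a free direct summand of $N$. In an adapted basis $\Phi$ and $\Psi$ are block triangular. Hence $N\cap W$ is minuscule, and it is of type $\T$.

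Choose a basis of $N\cap W$. The matrices $\Phi$ and $\Psi$ have entries in $K[T][1/a]$ for some $0\neq a\in A$. Let $Q$ be the intersection of the $K[T][1/a]$-span of this basis with the lattices of Lemma \ref{lemLattice} at the primes $x\mid a$. In a $K[T]$-basis of $Q$, the entries of $\Phi$ and $\Psi$ lie in $K[T][1/a]\cap\bigcap_{x\mid a}\cO_x=K[T]$. So $Q$ is a simple motive of type $\T$.

By (a) and (b) of Section \ref{sPrelim}, both sides of \eqref{eqBN} are unramified at almost all $v$, and $\Fr_v$ has characteristic polynomial $P_v^{dr}$ on each. The left side is semisimple by Theorem \ref{thmTate}. So is the right side, because the $\rG_K$-socle of a simple $(D\otimes_FF_\fp)[\rG_K]$-module is nonzero and $D$-stable. Now \eqref{eqBN} follows from the theorems of Chebotarev and Brauer-Nesbitt.
\end{proof}

\section{The local-global principle for Tate modules}\label{sLG}

Let $Q$ be as in Theorem \ref{thmMotive}. Since $Q$ is simple, $\Delta=\End^0(Q)$ is a finite-dimensional division algebra over $F$. Let $E$ be its center and $\delta$ its degree over $E$. We do not assume that $E/F$ is separable.

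\begin{prop}\label{propRank}
The rank of $Q$ is $d\delta$, and $E$ has a unique place over $\infty$.
\end{prop}

\begin{proof}
Fix a prime $\fp$, and let $\cA$ be the image of $F_\fp[\rG_K]$ in $\End_{F_\fp}(V_\fp(Q))$. By Theorem \ref{thmTate} and the double centralizer theorem, $\cA$ is the centralizer of $\Delta\otimes_FF_\fp=\prod_{w\mid\fp}\Delta\otimes_EE_w$. Thus $\cA=\prod_{w\mid\fp}\cA_w$, where $\cA_w$ is central simple over $E_w$ of some degree $e_w$, and the $w$-part of $V_\fp(Q)$ has dimension $e_w\delta$ over $E_w$. This gives
\begin{equation}\label{eqSum}
\sum_{w\mid\fp}e_w[E_w:F_\fp]=r/\delta.
\end{equation}

By \eqref{eqBN}, $\cA$ acts faithfully on $\V_\fp^\sss$, commuting with $D$. As $\dim\V_\fp^\sss=d^2$, this embeds $\cA$ into a central simple $F_\fp$-algebra of degree $d$. By \eqref{eqSum}, $\cA$ contains a product of fields of total dimension $r/\delta$ over $F_\fp$. Hence $r/\delta\leq d$.

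Infinitely many places of $K$ have residue degree one over $F$. Choose such a place $v\notin S$, not over $\fp$, with the following properties: $\chi_v(Q)^d=P_v^r$, and in a fixed basis of $Q$ the matrices of $\Phi$, of $\Psi$, and of finitely many endomorphisms spanning $\Delta$ are $v$-integral. Let $\overline{Q}$ be the reduction of $Q$ at $v$, and $\pi$ its Frobenius endomorphism. Consider the commutative subalgebra $E[\pi]\subset\End^0(\overline{Q})$. By (a), (b) and Theorem \ref{thmTate}, $E[\pi]\otimes_FF_\fp$ is the subalgebra of $\cA$ generated by its center and $\Fr_v$. An element of $\cA_w$ satisfies a monic equation of degree $e_w$ over $E_w$, so $\dim_FE[\pi]\leq r/\delta$ by \eqref{eqSum}.

On the other hand, $P_v$ is irreducible by Proposition \ref{propFrob}(3), so it divides the minimal polynomial of $\pi$ over $F$. Altogether,
$$
d\leq\dim_FF[\pi]\leq\dim_FE[\pi]\leq r/\delta\leq d.
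$$
It follows that $r=d\delta$ and $E\subset F[\pi]\cong F[X]/(P_v)$. The last field has a unique place over $\infty$, since $P_v$ is irreducible over $\Fi$.
\end{proof}

\begin{prop}\label{propBrauer}
The integer $\delta$ divides $d$, and $M_0=Q^{\oplus d/\delta}$ has rank $d^2$. There is an isomorphism of $E$-algebras $D\otimes_FE\cong\End^0(M_0)$, and for every $\fp$ we have $V_\fp(M_0)\cong\V_\fp^\sss$ compatibly with $D$ and $\rG_K$.
\end{prop}

\begin{proof}
Let $\fp$ be any prime. Since $r=d\delta$, \eqref{eqBN} gives $V_\fp(Q)^{\oplus d}\cong(\V_\fp^\sss)^{\oplus\delta}$. By Theorem \ref{thmTate},
$$
\End_{F_\fp[\rG_K]}(\V_\fp^\sss)=\prod_{w\mid\fp}C_w,\qquad M_\delta(C_w)\cong M_d(\Delta\otimes_EE_w).
$$
So $C_w$ is central simple of degree $d$ over $E_w$, and is Brauer equivalent to $\Delta\otimes_EE_w$. The action of $D$ on $\V_\fp^\sss$ gives a homomorphism of $E_w$-algebras $D\otimes_FE_w\to C_w$. It is an isomorphism, because the source is simple and the dimensions agree.

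Thus $\Delta$ and $D\otimes_FE$ have the same invariant at every place of $E$ not over $\infty$. By Proposition \ref{propRank} exactly one place remains, and the invariants agree there too, since they sum to zero. By the Albert-Brauer-Hasse-Noether theorem, $\delta\mid d$ and
$$
D\otimes_FE\cong M_{d/\delta}(\Delta)\cong\End^0(M_0).
$$

By \eqref{eqBN}, we may identify $V_\fp(M_0)$ with $\V_\fp^\sss$ as $F_\fp[\rG_K]$-modules. The two actions of $D$ then give two isomorphisms of $E_w$-algebras $D\otimes_FE_w\to C_w$ for each $w\mid\fp$. By the Skolem-Noether theorem they differ by conjugation by an element of $C_w^\times$. Composing the identification with these elements makes it $D$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We first choose the Tate modules. Take a composition series of $\T_\fp\otimes_{A_\fp}F_\fp$ over $(D\otimes_FF_\fp)[\rG_K]$ and intersect it with $\T_\fp$. The associated graded module $\mathrm{gr}\,\T_\fp$ is a lattice in $\V_\fp^\sss\cong V_\fp(M_0)$, stable under $O_D$ and $\rG_K$. The steps of the filtration are saturated in $\T_\fp$. So if $\rG_K$ acts trivially on $\T_\fp/\fn\T_\fp$, then it acts trivially on $\mathrm{gr}\,\T_\fp$ modulo $\fn$.

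The lattice $T_\fp(M_0)$ is $O_D$-stable for almost all $\fp$. Replace it by $\mathrm{gr}\,\T_\fp$ at the remaining primes and at the primes dividing $\fn$. By (c) of Section \ref{sPrelim}, the resulting lattices are the Tate modules of a motive $M\subset M_0\otimes_AF$ with a right action of $O_D$.

It remains to extend $M$ to a $\sD$-elliptic sheaf. Let $W=M\otimes_{K[T]}K(T)$. Lemma \ref{lemLattice} provides an $\cO_\infty$-lattice $\La\subset W$ with $\cO_\infty\cdot\tau^d\La=T\La$. Since $D$ commutes with $\tau$, we may replace $\La$ by the lattice it generates under the stalk of $\sD$ at $\infty$. Put $\La_j=\cO_\infty\cdot\tau^j\La$ for $j\geq0$, extend this to all $j\in\mathbb{Z}$ by the rule $\La_{j+d}=T\La_j$, and set
$$
W_i=\sum_{j\leq i}\La_j=\La_{i-d+1}+\cdots+\La_i.
$$
These lattices are $\sD$-stable and satisfy
$$
W_i\subset W_{i+1},\qquad W_{i+d}=TW_i,\qquad\cO_\infty\cdot\tau W_i=W_{i+1}.
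$$
The last relation shows that $\dim_K W_{i+1}/W_i$ does not depend on $i$, and the middle one then shows that it equals $d$.

Let $\cE_i$ be the vector bundle on $\p^1_K$ obtained by gluing $M$ and $W_i$. Condition (i) holds, and $\tau$ gives compatible $\sD$-linear injections $\sigma^*\cE_i\to\cE_{i+1}$ which are bijective at $\infty$. Their cokernels are killed by $T-\theta$ because $M$ is minuscule, and have dimension $\deg\cE_{i+1}-\deg\cE_i=d$. This is (ii), and (iii) holds after a shift of the index. We have constructed $\phi$ over $K$ with $M(\phi)=M$, and its Tate modules have the required properties.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{thmB}, the assumption that $D$ is a division algebra was used only in Lemma \ref{lemGood}. The theorem therefore holds for any central simple algebra split at $\infty$, provided almost all $\phi_v$ have good reduction. For $D=M_d(F)$, Morita equivalence \cite[\S2.4]{Pap} turns it into a local-global principle for the Tate modules of Drinfeld modules of rank $d$.
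\end{rem}

\section{Rational points on Drinfeld-Stuhler varieties}\label{sPoints}

\subsection{Fields of definition}
To treat the coarse scheme $X^D$ we need to represent its points by modules. For fields that split $D$ this is done in \cite[Cor.~6.17]{Pap} and \cite[\S3]{AHKP}. The lattice chain at $\infty$ allows one to remove that hypothesis.

\begin{lem}\label{lemFOD}
Let $L$ be a field containing $F$. Every $x\in X^D(L)$ is represented by a Drinfeld-Stuhler $O_D$-module over $L$.
\end{lem}

\begin{proof}
As in \cite{AHKP}, we first lift $x$ to $L^\sep$. Let $y$ be a point of $X^D(T)_{L^\sep}$ over $x$. Its residue field is purely inseparable over $L^\sep$, so its stabilizer $I$ acts trivially on that field. By \eqref{eqAut}, $I$ has order prime to $p$. The completed local ring at $x$ is the ring of $I$-invariants of the one at $y$. Taking $I$-invariants is exact, so the two residue fields coincide. Hence $x$ is represented by some $\phi$ over $L^\sep$. Moreover $g^*\phi\cong\phi$ over $L^\sep$ for every $g\in\rG_L$, since $g(y)$ and $y$ differ only by a change of level structure.

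The space $\cE_1/\cE_0$ is a $d$-dimensional module over $M_d(L^\sep)$, so $\ell=(\cE_1/\cE_0)e$ is a line. The field $\F_{q^s}$ of \eqref{eqAut} acts on $\ell$ through a ring homomorphism. Hence $\Aut(\phi)$ acts on $\ell$ faithfully, as the group of $m$-th roots of unity, where $m=q^s-1$. It follows that all isomorphisms $g^*\phi\to\phi$ induce the same map on $\ell^{\otimes m}$, the tensor power being over $L^\sep$. These maps define a continuous semilinear action of $\rG_L$. By Hilbert's Theorem 90 there is a nonzero invariant vector, and since $p\nmid m$ it has the form $u^{\otimes m}$ with $u\in\ell$.

For each $g$ there is now exactly one isomorphism $g^*\phi\to\phi$ carrying $g^*u$ to $u$. By uniqueness, these isomorphisms form a continuous descent datum. Galois descent for vector bundles gives a model of $\phi$ over $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
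A point of $X^D(K)$ comes from a module $\phi$ over $K$ by Lemma \ref{lemFOD}, and $\widehat{T}(\phi)$ is locally Drinfeld-Stuhler. The converse is Theorem \ref{thmB}.
\end{proof}

\subsection{The descent obstruction}

\begin{proof}[Proof of Theorem \ref{thmA}]
A rational point lifts to the twist of a torsor by its own fibre, so (1) implies (2). Assume (2). Put $X=X^D(\fn)$, and let $\fm\neq A$ run over the nonzero multiples of $\fn$. Let $\Gamma_\fm$ be the group of the torsor $X^D(\fm)\to X$. Thus $\Gamma_\fm=\ker(G_\fm\to G_\fn)$ if $\fn\neq A$, and $\Gamma_\fm=G_\fm/\F_q^\times$ otherwise. The first two steps are a standard limit argument; cf.\ \cite{HS}.

\emph{Step 1: an adelic point.} Let $\Omega_\fm$ be the set of points of the compact space $\prod_vX(K_v)$ which lift to the twist of $X^D(\fm)$ by some continuous homomorphism $\xi:\rG_K\to\Gamma_\fm$. The class of the fibre over $x_v\in X(K_v)$ is locally constant in $x_v$, so it takes finitely many values. For almost all $v$ these values are unramified, because the torsor extends over a proper model of $X$. Hence the homomorphisms $\xi$ that occur cut out separable extensions of $K$ of bounded degree and discriminant, and there are finitely many of them \cite[\S8.23]{Goss}. So $\Omega_\fm$ is closed. These sets are nonempty by (2) and decrease with $\fm$. Fix a point $(x_v)$ in their intersection.

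\emph{Step 2: a global homomorphism.} Represent $x_v$ by a module $\phi_v$ over $K_v$ with level-$\fn$ structure, using Lemma \ref{lemFOD} if $\fn=A$. A basis of $\widehat{T}(\phi_v)$ lifting the level structure gives a homomorphism $\rho_v:\rG_{K_v}\to\Gamma:=\varprojlim\Gamma_\fm$. Its image in $H^1(K_v,\Gamma_\fm)$ is the class of the fibre over $x_v$.

Let $\Xi_\fm$ be the set of continuous homomorphisms $\rG_K\to\Gamma_\fm$ whose restriction to every $\rG_{K_v}$ is conjugate to $\rho_v$ modulo $\fm$. It is nonempty by the choice of $(x_v)$. The fields cut out by any two of its elements have the same completely split places, so they are equal by Chebotarev's theorem. Thus $\Xi_\fm$ is finite, and $\varprojlim\Xi_\fm$ contains an element $\rho:\rG_K\to\Gamma$. By compactness of $\Gamma$, the restriction of $\rho$ to $\rG_{K_v}$ is conjugate to $\rho_v$ for every $v$.

\emph{Step 3: a rational point.} Suppose $\fn\neq A$. Then $\Gamma\subset\Aut_{\widehat{O}_D}(\widehat{O}_D)$, and $\rho$ is a locally Drinfeld-Stuhler representation which is trivial modulo $\fn$. Theorem \ref{thmB} gives $\phi$ over $K$ with trivial Galois action on $\phi[\fn]$. Any level-$\fn$ structure on $\phi$ is then defined over $K$, so $X(K)\neq\emptyset$.

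Suppose $\fn=A$. Then $\Gamma=\Aut_{\widehat{O}_D}(\widehat{O}_D)/\F_q^\times$. The obstruction to lifting $\rho$ to $\Aut_{\widehat{O}_D}(\widehat{O}_D)$ lies in $H^2(K,\F_q^\times)=\mathrm{Br}(K)[q-1]$. It vanishes at every $v$, because $\widehat{T}(\phi_v)$ lifts $\rho_v$. So it vanishes, and $\rho$ lifts to a representation $\T$. The restriction of $\T$ to $\rG_{K_v}$ is the twist of $\widehat{T}(\phi_v)$ by a character with values in $\F_q^\times\subset\Aut(\phi_v)$, and hence is the Tate module of a twist of $\phi_v$. Therefore $\T$ is locally Drinfeld-Stuhler, and Theorem \ref{thmB} gives $X(K)\neq\emptyset$.
\end{proof}

\begin{rem}
The variety $X^D(\fn)$ need not be geometrically connected. However, $X^D$ is, so $G_\fn$ permutes the geometric components of $X^D(\fn)$ transitively by automorphisms defined over $F$. If one component has a $K$-rational point, then all of them do. Theorem \ref{thmA} therefore holds verbatim for each geometric component that is defined over $K$.
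\end{rem}

\end{document}
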